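\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{mytheorem}{Theorem}
\newtheorem{mycorollary}[mytheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{homologythm}{Theorem~\ref{thm:homology}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\im}{\operatorname{im}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The homology of the Dirichlet-to-Neumann complex]{The homology of the Dirichlet-to-Neumann complex: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sharafutdinov and Shonkwiler showed that a component $\Psi$ of the complete Dirichlet-to-Neumann map of a compact Riemannian manifold $M$ turns the forms on $\partial M$ into a chain complex with $k$th homology $H^{k+1}(M,\partial M;\R)\oplus H^k(M;\R)$. We give a short proof. The complex is the kernel of the Laplacian, regarded as a chain map from forms with vanishing normal part to all forms. This map is surjective and null-homotopic, so the theorem can be read off from the long exact homology sequence.
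\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the topological information carried by the boundary values of harmonic forms on a compact, oriented Riemannian manifold $M$ of dimension $n$. Dirichlet-to-Neumann maps for differential forms were introduced by Joshi and Lionheart \cite{JL} and by Belishev and Sharafutdinov \cite{BS}. Sharafutdinov and Shonkwiler \cite{SS} related the two constructions through a pair of operators
\[
\Phi_k:\Omega^k(\partial M)\to\Omega^{n-k-1}(\partial M)
\quad\text{and}\quad
\Psi_k:\Omega^k(\partial M)\to\Omega^{k-1}(\partial M),
\]
which together make up the complete Dirichlet-to-Neumann map. The purpose of this note is to simplify the proof of their main result, \cite[Theorem~2]{SS}.

\begin{mytheorem}\label{thm:homology}
The operator $\Psi$ satisfies $\Psi^2=0$, and for $0\le k\le n-1$,
\[
H_k(\Omega^*(\partial M),\Psi)\simeq H^{k+1}(M,\partial M;\R)\oplus H^k(M;\R).
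\]
\end{mytheorem}

The original proof describes the kernel and the image of $\Psi$ separately. It relies on the Hodge--Morrey decomposition, on Belishev and Sharafutdinov's characterization of the traces of forms having a conjugate, and on the main lemma of Cappell, DeTurck, Gluck, and Miller \cite{CDGM}. Our proof needs none of these. We place the complex $(\Omega^*(\partial M),\Psi)$ in a short exact sequence whose second map is $\Delta$, and observe that the formula $\Delta=d\delta+\delta d$ makes this map vanish on homology. Apart from de Rham's theorem and Poincar\'e--Lefschetz duality, which name the resulting groups, we use only the well-posedness of the Dirichlet problem, on which the definition of $\Psi$ already rests.

The same sequence shows how $\Phi$ separates the two summands. This gives \cite[Theorem~1 and Corollary~3]{SS}, which we state together, and \cite[Corollary~4]{SS}.

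\begin{mycorollary}\label{cor:echo}
For $0\le k\le n-1$, the space $\ker\Phi_k$ is isomorphic to $H^k(M;\R)$. It lies in $\ker\Psi_k$ and meets $\im\Psi_{k+1}$ only in zero, and
\[
(\ker\Psi_k/\im\Psi_{k+1})/\ker\Phi_k\simeq H^{k+1}(M,\partial M;\R).
\]
\end{mycorollary}

\begin{mycorollary}\label{cor:surface}
If $M$ is a surface, then each of its nonzero absolute and relative cohomology groups is isomorphic to $\ker\Phi_0$ or to $\Omega^0(\partial M)/(\im\Psi_1\oplus\ker\Phi_0)$.
\end{mycorollary}

It is known that surjectivity of the Laplacian produces a shifted copy, or ``echo'', of cohomology in complexes of harmonic forms. Olbrich \cite[Section~2]{Olbrich} stated this for noncompact manifolds. Cappell, DeTurck, Gluck, and Miller \cite{CDGM} proved it for compact manifolds with boundary, with no boundary condition on the forms. More recently, Bei and Spreafico \cite{BeiS} extended that theorem to pairs of Fredholm Hilbert complexes. Their complex of relative harmonic vectors is, up to the Hodge star, an $L^2$ counterpart of the complex $V^*$ used below, and they find the corresponding formula for its cohomology. The arguments of \cite{CDGM} and \cite{BeiS} first split off the harmonic fields by a Hodge decomposition, and then check that the codifferential is injective and surjective on the appropriate quotient. We owe the use of surjectivity of $\Delta$ to \cite{CDGM}, and the homological algebra is standard. What is offered here is the observation that one exact sequence replaces all of these steps and applies directly to $\Psi$.

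\section{The operators $\Phi$ and $\Psi$}

Let $M$ be a smooth, compact, oriented Riemannian manifold of dimension $n\ge2$, and let $i:\partial M\to M$ be the inclusion. Every component of $M$ is assumed to have nonempty boundary; this is implicit in \cite{SS}, where the Dirichlet problem is taken to be uniquely solvable. All forms are smooth up to the boundary. We use the identities
\[
\delta^2=0,\qquad \Delta=d\delta+\delta d,\qquad \delta\Delta=\Delta\delta,\qquad \star\,\delta=\pm\, d\,\star .
\]

The analytic input is the following classical theorem \cite[Theorem~3.4.10]{Schwarz}. Its two boundary conditions together prescribe the full boundary value $\omega|_{\partial M}$.

\begin{theorem}[Dirichlet problem]\label{thm:dirichlet}
For every $\eta\in\Omega^k(M)$ and $\varphi\in\Omega^k(\partial M)$ there is exactly one $\omega\in\Omega^k(M)$ such that
\[
\Delta\omega=\eta,\qquad i^*\omega=\varphi,\qquad i^*\!\star\omega=0.
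\]
\end{theorem}

Given $\varphi$, let $\omega$ be the solution with $\eta=0$. The operators of \cite{SS} are defined by
\begin{equation}\label{eqn:def}
\Phi\varphi=i^*\!\star d\omega\quad\text{and}\quad\Psi\varphi=i^*\delta\omega .
\end{equation}
Allowing $\eta\ne0$ in Theorem~\ref{thm:dirichlet} asks for nothing deeper than this definition does. The problem is elliptic and self-adjoint, so by the Fredholm alternative uniqueness implies solvability for every $\eta$.

Write
\[
\Omega^k_N(M)=\{\omega\in\Omega^k(M): i^*\!\star\omega=0\}
\]
for the forms with vanishing normal part. Since $i^*\!\star\delta\omega=\pm\, d\,i^*\!\star\omega$, these form a subcomplex of the chain complex $(\Omega^*(M),\delta)$.

By de Rham's theorem, the complex $(\Omega^*(M),d)$ computes $H^*(M;\R)$ and its subcomplex $\ker i^*$ computes $H^*(M,\partial M;\R)$. Up to signs, the Hodge star carries $(\Omega^*(M),\delta)$ to the first of these complexes and $(\Omega_N^*(M),\delta)$ to the second. Together with Poincar\'e--Lefschetz duality (see \cite[Chapter~5, Section~9]{Taylor} for both results), this gives
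\begin{equation}\label{eqn:derham}
\begin{aligned}
H_k(\Omega^*(M),\delta)&\simeq H^{n-k}(M;\R)\simeq H^k(M,\partial M;\R),\\
H_k(\Omega^*_N(M),\delta)&\simeq H^{n-k}(M,\partial M;\R)\simeq H^k(M;\R).
\end{aligned}
\end{equation}

\section{The homology of the chain complex $(\Omega^*(\partial M),\Psi)$}

In this section every complex of forms on $M$ has differential $\delta$, and we abbreviate $\Omega^*(M)$ and $\Omega^*_N(M)$ to $\Omega^*$ and $\Omega^*_N$.

\begin{homologythm}
The operator $\Psi$ satisfies $\Psi^2=0$, and for $0\le k\le n-1$,
\[
H_k(\Omega^*(\partial M),\Psi)\simeq H^{k+1}(M,\partial M;\R)\oplus H^k(M;\R).
\]
\end{homologythm}

Since $\Delta$ commutes with $\delta$, it is a chain map $\Omega_N^*\to\Omega^*$. Let $V^*\subset\Omega_N^*$ be its kernel. The theorem comes from two lemmas, one about the kernel and one about the map.

\begin{lemma}\label{lem:kernel}
The pullback $i^*:(V^*,\delta)\to(\Omega^*(\partial M),\Psi)$ is an isomorphism of chain complexes. In particular, $\Psi^2=0$.
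\end{lemma}

\begin{proof}
It is bijective in each degree by Theorem~\ref{thm:dirichlet} with $\eta=0$. For $\omega\in V^k$, the equation $\Psi i^*\omega=i^*\delta\omega$ is the definition \eqref{eqn:def}.
\end{proof}

\begin{lemma}\label{lem:laplacian}
The chain map $\Delta:\Omega_N^*\to\Omega^*$ is surjective and induces zero on homology.
\end{lemma}

\begin{proof}
It is surjective by Theorem~\ref{thm:dirichlet} with $\varphi=0$. If $\omega\in\Omega_N^k$ is a cycle, that is, $\delta\omega=0$, then $\Delta\omega=\delta(d\omega)$ is a boundary in $\Omega^*$.
\end{proof}

Note that $d\omega$ need not lie in $\Omega_N^*$. This does no harm, because the target complex has no boundary condition.

\begin{proof}[Proof of Theorem~\ref{thm:homology}]
By Lemma~\ref{lem:laplacian}, the sequence of complexes
\[
0\longrightarrow V^*\longrightarrow\Omega_N^*\xrightarrow{\ \Delta\ }\Omega^*\longrightarrow0
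\]
is exact, and the maps induced by $\Delta$ in its long exact homology sequence are zero. That sequence therefore breaks into short exact sequences of vector spaces
\begin{equation}\label{eqn:ses}
0\longrightarrow H_{k+1}(\Omega^*)\longrightarrow H_k(V^*)\longrightarrow H_k(\Omega_N^*)\longrightarrow0 .
\end{equation}
The middle term is $H_k(\Omega^*(\partial M),\Psi)$ by Lemma~\ref{lem:kernel}. The outer terms are $H^{k+1}(M,\partial M;\R)$ and $H^k(M;\R)$ by \eqref{eqn:derham}. Every short exact sequence of vector spaces splits, so the theorem follows.
\end{proof}

\begin{remark}
The splitting can be written down. If $\omega\in V^k$ is a cycle, then $\delta d\omega=\Delta\omega=0$. If $\omega=\delta\xi$ with $\xi\in V^{k+1}$, then $d\omega=-\delta d\xi$. Hence $[\omega]\mapsto[d\omega]$ is a well-defined map $H_k(V^*)\to H_{k+1}(\Omega^*)$. The first map in \eqref{eqn:ses} sends $[\alpha]$ to $[\delta\xi]$, where $\xi\in\Omega_N^{k+1}$ solves $\Delta\xi=\alpha$. Since $d\delta\xi=\alpha-\delta d\xi$, our map is a left inverse to it. Thus
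\[
[i^*\omega]\longmapsto([d\omega],[\omega])
\]
is an isomorphism $H_k(\Omega^*(\partial M),\Psi)\to H_{k+1}(\Omega^*)\oplus H_k(\Omega^*_N)$. Maps of this form appear in \cite{Olbrich} and \cite{CDGM}, with $d$ and $\delta$ interchanged.
\end{remark}

\begin{remark}
Lemma~\ref{lem:laplacian} remains true with $\Omega^*$ in place of $\Omega_N^*$. The same proof then gives
\[
H_k(\ker\Delta,\delta)\simeq H^{k+1}(M,\partial M;\R)\oplus H^k(M,\partial M;\R),
\]
which is the Hodge dual of the main theorem of \cite{CDGM}.
\end{remark}

\section{Recovering the two summands from $\Phi$ and $\Psi$}

It remains to locate $\ker\Phi_k$ in \eqref{eqn:ses}. Only here do we need the space of harmonic Neumann fields,
\[
\mathcal H_N^k=\{\omega\in\Omega_N^k: d\omega=0,\ \delta\omega=0\}\subset V^k .
\]
The Hodge theorem for manifolds with boundary says that each cohomology class of $(\ker i^*,d)$ contains exactly one co-closed form; see \cite[Section~2.6]{Schwarz} or \cite[Chapter~5, Section~9]{Taylor}. After applying $\star$, it says that
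\begin{equation}\label{eqn:hodge}
\mathcal H_N^k\to H_k(\Omega_N^*),\quad \omega\mapsto[\omega],\quad\text{is an isomorphism.}
\end{equation}

The next lemma and its proof are those of \cite[Lemma~3.1]{SS}. We include them for completeness.

\begin{lemma}\label{lem:kerPhi}
$\ker\Phi_k=i^*\mathcal H_N^k$.
\end{lemma}

\begin{proof}
Write $\varphi\in\Omega^k(\partial M)$ as $i^*\omega$ with $\omega\in V^k$. Since $\Delta\omega=0$ and $i^*\!\star\omega=0$, Green's formula reads
\[
\|d\omega\|_{L^2}^2+\|\delta\omega\|_{L^2}^2=\int_{\partial M}\varphi\wedge\Phi\varphi .
\]
So $\Phi\varphi=0$ forces $\omega\in\mathcal H_N^k$. Conversely, $d\omega=0$ gives $\Phi\varphi=0$ by \eqref{eqn:def}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:echo}]
The isomorphism of Lemma~\ref{lem:kernel} identifies $\ker\Phi_k$ with $\mathcal H_N^k$, which consists of cycles of $V^*$. By \eqref{eqn:hodge}, the composition
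\[
\mathcal H_N^k\longrightarrow H_k(V^*)\longrightarrow H_k(\Omega_N^*)\simeq H^k(M;\R)
\]
is an isomorphism. Hence $\mathcal H_N^k$ embeds in $H_k(V^*)$ as a complement to the kernel of the second arrow. By \eqref{eqn:ses} and \eqref{eqn:derham}, that kernel is isomorphic to $H^{k+1}(M,\partial M;\R)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surface}]
Take $n=2$ and $k=0$ in Corollary~\ref{cor:echo}. Since $\Psi_0=0$, duality gives
\begin{align*}
\ker\Phi_0&\simeq H^0(M;\R)\simeq H^2(M,\partial M;\R),\\
\Omega^0(\partial M)/(\im\Psi_1\oplus\ker\Phi_0)&\simeq H^1(M,\partial M;\R)\simeq H^1(M;\R).
\end{align*}
The remaining groups, $H^0(M,\partial M;\R)$ and $H^2(M;\R)$, vanish.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BeiS}
F.~Bei and M.~Spreafico, \emph{On the cohomology of $L^2$-harmonic forms of an incomplete Riemannian manifold}, preprint (2025), arXiv:2512.13854.

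\bibitem{BS}
M.~Belishev and V.~Sharafutdinov, \emph{Dirichlet to Neumann operator on differential forms}, Bull. Sci. Math. \textbf{132} (2008), 128--145.

\bibitem{CDGM}
S.~Cappell, D.~DeTurck, H.~Gluck, and E.~Y. Miller, \emph{Cohomology of harmonic forms on Riemannian manifolds with boundary}, Forum Math. \textbf{18} (2006), 923--931.

\bibitem{JL}
M.~S. Joshi and W.~R.~B. Lionheart, \emph{An inverse boundary value problem for harmonic differential forms}, Asymptot. Anal. \textbf{41} (2005), 93--106.

\bibitem{Olbrich}
M.~Olbrich, \emph{Cohomology of convex cocompact groups and invariant distributions on limit sets}, preprint (2002), arXiv:math/0207301.

\bibitem{Schwarz}
G.~Schwarz, \emph{Hodge Decomposition---A Method for Solving Boundary Value Problems}, Lecture Notes in Math. 1607, Springer, Berlin, 1995.

\bibitem{SS}
V.~Sharafutdinov and C.~Shonkwiler, \emph{The complete Dirichlet-to-Neumann map for differential forms}, J. Geom. Anal. \textbf{23} (2013), 2063--2080. Numbering follows arXiv:1011.1194.

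\bibitem{Taylor}
M.~E. Taylor, \emph{Partial Differential Equations I: Basic Theory}, Appl. Math. Sci. 115, Springer, New York, 1996.

\end{thebibliography}

\end{document}
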